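\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\def\Z{{\mathbb{Z}}}
\def\F{{\mathbb{F}}}
\def\PP{{\mathbb{P}}}
\def\cO{{\mathcal{O}}}
\def\m{{\mathfrak{m}}}
\def\n{{\mathfrak{n}}}
\def\p{{\mathfrak{p}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\St}{St}

\begin{document}
\title{Two-dimensional rings of finite F-representation type}
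\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a two-dimensional complete normal local domain whose residue field is algebraic over $\F_p$ has finite F-representation type if and only if it has a module-finite extension which is a regular local ring. The ``only if'' part holds for every F-finite residue field, and so applies to the height two primes of normal rings of any dimension. The ``if'' part fails over every perfect field which is not algebraic over $\F_p$.
\end{abstract}
\maketitle

\section{Introduction}
A ring $R$ of characteristic $p>0$ has finite F-representation type, in the sense of Smith and Van den Bergh \cite{SV}, if finitely many modules suffice to decompose all of the $R^{1/p^e}$. This condition has strong consequences for Hilbert--Kunz multiplicities \cite{Sei}, tight closure \cite{Y} and local cohomology \cite{TT}, and one would like to know which rings satisfy it.

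Shibuta \cite{Sh} showed that a one-dimensional complete local domain has finite F-representation type when its residue field is finite or algebraically closed, and that this can fail over other perfect fields. In dimension two, the property holds for tame quotient singularities \cite{SV} and for Frobenius sandwiches of rings of finite Cohen--Macaulay type \cite{Sh}. Hara and Ohkawa \cite{HO} proved that a two-dimensional normal graded ring which is not log terminal does not have it, provided that $p$ divides no weight of the associated orbifold curve. To our knowledge, no characterization was known for surface singularities in general.

We call a module-finite extension $R\subset S$ with $S$ a regular local ring a \emph{regular cover} of $R$. Let $R$ be a two-dimensional F-finite complete normal local domain with residue field $k$. The main results of this paper are as follows.
\begin{enumerate}
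\item If $R$ has finite F-representation type, then $R$ has a regular cover (Theorem \ref{main}).
\item The converse holds if $k$ is algebraic over $\F_p$, and also if $k$ is perfect and $R$ is F-pure (Theorem \ref{converse}).
\item Over every perfect field $k$ which is not algebraic over $\F_p$, there is a ring $R$ which has a regular cover but does not have finite F-representation type (Example \ref{counter}).
\end{enumerate}
In particular, over a finite field or over $\overline{\F}_p$,
\[
R \text{ has finite F-representation type}\iff R \text{ has a regular cover}.
\]
The cover may be inseparable or wildly ramified, and need not split. For arbitrary $k$, Theorem \ref{main} characterizes the existence of a regular cover by the decomposition of $R^{1/p^e}$: it is equivalent to the existence of one module which accounts for a positive proportion of $R^{1/p^e}$ for infinitely many $e$.

These results are a Frobenius counterpart of the theorem of Herzog, Auslander and Esnault \cite{He,Au,Es} that the complex normal surface singularities of finite Cohen--Macaulay type are the quotient singularities. Regular covers in characteristic $p$ were studied by Artin \cite{Ar2}. He constructed them for the rational double points case by case, and asked whether they exist whenever the local fundamental group is finite; see also \cite{EV}. We do not answer his question. Over $\overline{\F}_p$, our theorem shows that it is equivalent to asking whether a finite local fundamental group implies finite F-representation type.

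To prove (1), we find among the summands of the $R^{1/p^e}$ a module $P$ which absorbs tensor products, as the regular representation of a finite group does. We then show that the ring of functions on the frame bundle of $P$ is finitely generated and regular, and obtain the cover as a slice of it. The module $P$ is modeled on the Frobenius limits of invariant rings computed by Hashimoto and Symonds \cite{HSy}, and the passage from a tensor identity to a finite cover is in the spirit of Nori's finite bundles \cite{No}.

The last section concerns higher dimensional rings and the following question, which was answered affirmatively for $p=2,3,7$ in \cite{Sh} and negatively for all other $p$ in \cite{HO}.
\begin{Question}[Brenner]
Is $k[x,y,z]/(x^2+y^3+z^7)$ of finite F-representation type, for $k$ algebraically closed?
\end{Question}
We deduce the negative answer from (1) by a short argument, which also covers all Brieskorn singularities and their deformations of higher weight.

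\section{Finite F-representation type and reflexive modules}
All rings have prime characteristic $p$, and $q$ always stands for $p^e$. For a module $M$ over a commutative ring $R$, we write ${}^eM$ for its restriction of scalars along $r\mapsto r^q$. If $R$ is a domain, we identify ${}^eR$ with $R^{1/q}$ and regard ${}^eM$ as an $R^{1/q}$-module. The ring $R$ is F-finite if ${}^1R$ is finitely generated. We write $\add M$ for the class of direct summands of finite direct sums of copies of $M$.

\begin{Definition}
A finitely generated module $M$ over a Noetherian ring has \emph{finite F-representation type} if there are finitely generated modules $M_1,\dots,M_s$ such that each ${}^eM$, $e\ge0$, is isomorphic to a finite direct sum of copies of the $M_i$.
\end{Definition}

Until the end of Section \ref{sec:residue}, $(R,\m,k)$ is a two-dimensional F-finite complete normal local domain, and $U=\Spec R\setminus\{\m\}$. The Krull--Schmidt theorem holds for finitely generated $R$-modules. We denote by $\#(X,M)$ the multiplicity of an indecomposable module $X$ in $M$. Put $\kappa_e=[k:k^q]$, so that $\rank{}^eR=q^2\kappa_e$. As in \cite{Y}, an indecomposable module $X$ is an \emph{F-contributor} if
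\[
\limsup_{e\to\infty}\frac{\#(X,{}^eR)}{q^2\kappa_e}>0 .
\]

Reflexive modules are assumed finitely generated. They are the same as maximal Cohen--Macaulay modules, and restriction to $U$ identifies them with vector bundles on $U$. We put $N^\vee=\Hom_R(N,R)$ and $N\boxtimes N'=(N\otimes_RN')^{\vee\vee}$. These operations correspond to the dual and the tensor product of bundles. If $N^{(e)}$ is the reflexive module corresponding to the $e$-th Frobenius pullback of $N|_U$, then the projection formula on $U$ gives
\begin{equation}\label{projection}
N\boxtimes{}^eR\cong{}^e\bigl(N^{(e)}\bigr),\qquad \rank N^{(e)}=\rank N .
\end{equation}
Let $x,y$ be a system of parameters of $R$, and $H$ a reflexive $R^{1/q}$-module. Since colength equals multiplicity for Cohen--Macaulay modules, we have
\begin{equation}\label{length}
\ell_R\bigl(H/(x^{i/q},y^{j/q})H\bigr)=ij\,\kappa_e\,\ell(R/(x,y))\rank_{R^{1/q}}H .
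\end{equation}
We shall apply this to $H=\Hom_R(X,{}^eN)$ with $X$ and $N$ reflexive. This is a reflexive $R^{1/q}$-module of rank $\rank X\cdot\rank N$.

The first lemma is a standard use of the Noether different; compare \cite[Chapter 6]{Yo}. Langer \cite{La} also uses such elements to control Frobenius pullbacks of reflexive modules.

\begin{Lemma}\label{different}
There are a nonzero $x\in\m$ and an integer $d$ such that, for every reflexive module $N$, multiplication by $x$ on $N$ factors through $R^{d\rank N}$.
\end{Lemma}
\begin{proof}
By the Cohen--Gabber theorem \cite[Th\'eor\`eme 7.1]{GO}, $R$ is finite over a complete regular local subring $A$ such that the extension of fraction fields is separable. Let $d$ be its degree. Clearing denominators in the separability idempotent, we get $\sum a_i\otimes b_i\in R\otimes_AR$ which is killed by $r\otimes1-1\otimes r$ for all $r\in R$, and for which $x=\sum a_ib_i$ is a nonzero element of $\m$. The maps
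\[
N\to R\otimes_AN\to N,\qquad n\mapsto\sum a_i\otimes b_in,\qquad r\otimes n\mapsto rn
\]
are $R$-linear, and their composite is $x$. The module $N$ is $A$-free of rank $d\rank N$.
\end{proof}

\begin{Lemma}\label{compare}
Let $X,N,N'$ be reflexive modules with $X$ indecomposable. Let $x,y$ be a system of parameters such that multiplication by $x$ on $N$ factors through $N'$. Then
\[
\#(X,{}^eN)\le\#(X,{}^eN')+q\kappa_e\,\ell(R/(x,y))\rank X\rank N .
\]
\end{Lemma}
\begin{proof}
For a finitely generated module $L$, let $\Phi(L)$ be the quotient of $\Hom_R(X,L)$ by the submodule of maps which are not split injective. Then $\Phi$ is an additive functor, and $\Phi(L)$ is killed by $\m$. It is a vector space of dimension $\#(X,L)$ over the residue division ring of $\End_R(X)$.

The endomorphism of $\Phi({}^eN)$ induced by $x^{1/q}$ factors through $\Phi({}^eN')$, so its rank is at most $\#(X,{}^eN')$. Its cokernel is a quotient of $H/(x^{1/q},y)H$, where $H=\Hom_R(X,{}^eN)$. The dimension of the cokernel is at most its length over $R$, and we conclude by \eqref{length} with $i=1$, $j=q$.
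\end{proof}

\section{Two-dimensional case}
This section is devoted to the following theorem.

\begin{Theorem}\label{main}
Let $(R,\m,k)$ be a two-dimensional F-finite complete normal local domain. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $R$ has a regular cover.
\item[(b)] Some nonzero reflexive $R$-module has finite F-representation type.
\item[(c)] There are a reflexive module $M$ and a constant $c$ such that, for every $e$, we have ${}^eR\cong Q_e\oplus N_e$ with $Q_e\in\add M$ and $\rank N_e\le c\kappa_e$.
\item[(d)] $R$ has an F-contributor.
\item[(e)] There is a nonzero reflexive module $P$ such that $N\boxtimes P\in\add P$ for every reflexive module $N$.
\end{enumerate}
In particular, if $R$ has finite F-representation type, then $R$ has a regular cover.
\end{Theorem}

We begin with the estimate which gives (c).

\begin{Proposition}\label{bounded}
Let $M$ be a nonzero reflexive module with ${}^1M\in\add M$. Write ${}^eR\cong Q_e\oplus N_e$, where $Q_e\in\add M$ and $N_e$ has no nonzero direct summand in $\add M$. Then there is a constant $c$ such that $\rank N_e\le c\kappa_e$ for all $e$.
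\end{Proposition}
\begin{proof}
Let $J$ be the Jacobson radical of $\Lambda=\End_R(M)$, and consider the additive functor
\[
T(N)=\Hom_R(M,N)/\Hom_R(M,N)J .
\]
By Nakayama's lemma, $\Hom_R(M,N_e)$ is generated over $\Lambda$ by $\ell_R(T(N_e))$ elements. These define a map from a direct sum of copies of $M$ to $N_e$ with torsion cokernel. Hence
\begin{equation}\label{rankT}
\rank N_e\le\ell_R(T(N_e))\rank M .
\end{equation}

Since $M$ is locally free of positive rank on $U$, the image of $M^\vee\otimes M\to R$ contains a system of parameters $x,y$. Multiplication by $x$ or $y$ on $R$ factors through a direct sum of copies of $M$. As ${}^eM\in\add M$, the same is true of multiplication by $\xi=x^{1/q}$ or $\eta=y^{1/q}$ on ${}^eR$. Every composite $M\to N_e\to M$ lies in $J$, because $M$ and $N_e$ have no common indecomposable summand. So $T$ kills every map $N_e\to M$. Therefore the summand $T(N_e)$ of the $R$-module $T({}^eR)$ is annihilated by $\xi$ and $\eta$; that is, it lies in the Koszul homology $H_2(\xi,\eta;T({}^eR))$.

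Put $H=\Hom_R(M,{}^eR)$, and let $\lambda_1,\dots,\lambda_b$ generate $J$ as an $R$-module. The map $(h_i)\mapsto\sum h_i\lambda_i$ gives exact sequences of $R^{1/q}$-modules
\[
0\to Z\to H^{b}\to HJ\to0,\qquad 0\to HJ\to H\to T({}^eR)\to0 .
\]
Here $Z$ is reflexive of rank at most $b\rank M$ over $R^{1/q}$. Since $\xi,\eta$ is a regular sequence on $H$, the connecting maps
\[
H_2(\xi,\eta;T({}^eR))\to H_1(\xi,\eta;HJ)\to Z/(\xi,\eta)Z
\]
are injective. By \eqref{length}, $\ell_R(T(N_e))\le\kappa_e\,\ell(R/(x,y))\,b\rank M$. The assertion now follows from \eqref{rankT}.
\end{proof}

\begin{Proposition}\label{ideal}
Let $X_0$ be an F-contributor. Then only finitely many indecomposable modules, up to isomorphism, are direct summands of modules $N\boxtimes X_0$ with $N$ reflexive.
\end{Proposition}
\begin{proof}
Let $X$ be such a summand. We first note that $X$ is a summand of $X\boxtimes X_0^\vee\boxtimes X_0$. Indeed, for a reflexive module $L$, consider the evaluation map
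\[
L\boxtimes X_0^\vee\boxtimes X_0\to L .
\]
For $L=X_0$ it has a section, induced by $\id\in X_0\boxtimes X_0^\vee$. Hence it has a section for $L=N\boxtimes X_0$, and by naturality for every summand of this module.

Let $x$ and $d$ be as in Lemma \ref{different}, and extend $x$ to a system of parameters $x,y$. Put $r=\rank X_0$ and $L=X\boxtimes X_0^\vee$. Multiplication by $x$ on $L^{(e)}$ factors through a free module of rank $dr\rank X$. The preceding paragraph, \eqref{projection} and Lemma \ref{compare} give
\begin{align*}
\#(X_0,{}^eR)&\le\#(X,L\boxtimes{}^eR)=\#\bigl(X,{}^e(L^{(e)})\bigr)\\
&\le dr\rank X\cdot\#(X,{}^eR)+q\kappa_e\,\ell(R/(x,y))\,r(\rank X)^2 .
\end{align*}
Add these inequalities for $s$ pairwise non-isomorphic modules $X$. Since the sum of the numbers $\rank X\cdot\#(X,{}^eR)$ is at most $q^2\kappa_e$, we obtain
\[
s\cdot\#(X_0,{}^eR)\le dr\,q^2\kappa_e+O(q\kappa_e)\qquad(e\to\infty).
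\]
Thus $s\cdot\limsup\#(X_0,{}^eR)/(q^2\kappa_e)\le dr$, which bounds $s$.
\end{proof}

To construct the cover we need a known fact about $G=\GL_n$ over $\F_p$. Let $E$ be the standard representation, and put
\[
\mathcal W=\{{\textstyle\bigwedge^1}E,\ \dots,\ {\textstyle\bigwedge^n}E,\ ({\textstyle\bigwedge^n}E)^*\}.
\]

\begin{Lemma}\label{tilting}
Every finite-dimensional rational $G$-module $V$ is a quotient of a finite direct sum of modules of the form $W_1\otimes\dots\otimes W_t\otimes E$ with $W_i\in\mathcal W$.
\end{Lemma}
\begin{proof}
Since $\Hom_G$ commutes with field extensions, we may work over $\overline{\F}_p$. Let $\St$ be the induced module of highest weight $\lambda=(q-1)(n-1,\dots,1,0)$. This is a Steinberg module, so it is self-dual up to a power of the determinant \cite[II.3.18]{Ja}. Take $q$ so large that $\lambda+\mu$ is dominant for every weight $\mu$ of $V$ and of $V^*$. By the tensor identity and Kempf's vanishing theorem \cite[I.4.8, II.4.5]{Ja}, $V\otimes\St$ and $V^*\otimes\St$ have good filtrations. Hence $V\otimes\St$ is a tilting module, as are $\St^*$ and $E^*$.

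Every tilting module for $\GL_n$ is a summand of a direct sum of tensor products of members of $\mathcal W$ \cite[\S3]{Do}. It remains to note that $V$ is a quotient of $(V\otimes\St)\otimes\St^*\otimes E^*\otimes E$.
\end{proof}

\begin{Proposition}\label{frame}
Let $P$ be a reflexive module of rank $n>0$ such that $N\boxtimes P\in\add P$ for every reflexive module $N$. Let $\pi\colon Y\to U$ be the frame bundle of $P|_U$, and put $C=\Gamma(Y,\cO_Y)$. Then $C$ is a finitely generated $R$-algebra and a regular domain, and $R$ has a regular cover.
\end{Proposition}
\begin{proof}
The map $\pi$ is a torsor under $G=\GL_n$, and $Y$ is integral. So $C$ is a domain on which $G$ acts rationally, with $C^G=R$. A finite-dimensional $G$-module $V$ over $\F_p$ defines a vector bundle on $U$, and hence a reflexive module $V(P)$. We have $E(P)=P$ and $(V\otimes V')(P)=V(P)\boxtimes V'(P)$. For a reflexive module $N$, put $N_C=\Gamma(Y,\pi^*(N|_U))$. The functor $N\mapsto N_C$ is left exact, and $V(P)_C=V\otimes C$. By descent along $\pi$, the $R$-linear maps $V(P)\to V'(P)$ correspond to the $G$-equivariant $C$-linear maps $V\otimes C\to V'\otimes C$. We call the latter simply equivariant maps.

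\smallskip
\emph{Step 1. $C$ is finitely generated over $R$.}
By hypothesis, there are an integer $a$ and, for each $W\in\mathcal W$, equivariant maps
\[
W\otimes E\otimes C\xrightarrow{\ \iota_W\ }(E\otimes C)^{a}\xrightarrow{\ \rho_W\ }W\otimes E\otimes C,\qquad\rho_W\iota_W=\id .
\]
The equivariant maps $E\otimes C\to C$ form the finitely generated $R$-module $P^\vee$. Let $\psi_1,\dots,\psi_s$ be generators. Fix $\F_p$-bases of the representations, and let $C'\subset C$ be the $R$-subalgebra generated by the matrix entries of the finitely many maps $\iota_W$, $\rho_W$, $\psi_j$. Every equivariant map $E\otimes C\to C$ has entries in $C'$.

Let $T=W_1\otimes\dots\otimes W_t$ with $W_i\in\mathcal W$. By induction on $t$, there are equivariant maps
\[
T\otimes E\otimes C\xrightarrow{\ \iota\ }(E\otimes C)^{a^t}\xrightarrow{\ \rho\ }T\otimes E\otimes C,\qquad\rho\iota=\id,
\]
with entries in $C'$. Indeed, tensor the maps for $W_2\otimes\dots\otimes W_t$ with $\id_{W_1}$, and compose them with direct sums of copies of $\iota_{W_1}$ and $\rho_{W_1}$. It follows that every equivariant map $\varphi\colon T\otimes E\otimes C\to C$ has entries in $C'$, since $\varphi=(\varphi\rho)\iota$. In other words, every $G$-linear map $T\otimes E\to C$ has image in $C'$. As $C$ is the union of its finite-dimensional $G$-submodules, Lemma \ref{tilting} shows that $C=C'$.

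\smallskip
\emph{Step 2. $C$ is regular.}
Let $N$ be reflexive. Since $\pi^*P$ is trivial of rank $n$, we have $(N_C)^n\cong(N\boxtimes P)_C$. The right side lies in $\add P_C=\add C$. Thus $N_C$ is a finitely generated projective $C$-module.

Let $\p$ be a $G$-stable prime of $C$. By Step 1, it is generated by a finite-dimensional $G$-submodule $V$. The equivariant map $V\otimes C\to C$ comes from a map $V(P)\to R$, whose kernel $Z$ is reflexive. We obtain a projective resolution
\[
0\to Z_C\to V\otimes C\to C\to C/\p\to0 .
\]
Hence $C_\p$ is regular by the Auslander--Buchsbaum--Serre theorem.

The ring $C$ is excellent, so its singular locus is closed. As $G$ is smooth and geometrically irreducible, the irreducible components of this locus are defined by $G$-stable primes. Therefore the singular locus is empty.

\smallskip
\emph{Step 3. A slice of $C$ is a regular cover.}
The group $G$ is geometrically reductive \cite{Ha}, so $\Spec C\to\Spec C^G$ is surjective \cite{Na}, \cite[Theorem 3]{Ses}. Thus $\m C\ne C$. Let $\n$ be a minimal prime of $\m C$, and $x,y$ a system of parameters of $R$. If $yf=xg$ in $C$, then $f/x=g/y$ is a regular function on $Y$, because $x$ and $y$ have no common zero on $Y$. So $x,y$ is a regular sequence on $C$, and $\n$ has height exactly two.

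The domain $C/\n$ is finitely generated over $k$. Hence we can choose a maximal ideal $\mathfrak M\supset\n$ such that $(C/\n)_{\mathfrak M}$ is regular and $\mathfrak M$ contains no other minimal prime of $\m C$. Let $t_1,\dots,t_\delta\in C_{\mathfrak M}$ lift a regular system of parameters of $(C/\n)_{\mathfrak M}$. They are part of a regular system of parameters of $C_{\mathfrak M}$, which has dimension $\delta+2$. So the completion $S$ of $C_{\mathfrak M}/(t_1,\dots,t_\delta)$ is a two-dimensional regular local ring.

The radical of $\m C_{\mathfrak M}$ is $\n C_{\mathfrak M}$, so $\m S$ is primary to the maximal ideal of $S$. The residue field of $S$ is finite over $k$. Since $R$ is complete, $S$ is finite over $R$. Finally $R\to S$ is injective, because $R$ is a domain and $\dim R=\dim S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a)$\Rightarrow$(b). A regular cover $S$ is a reflexive $R$-module, and each ${}^eS$ is a free $S$-module of finite rank.

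(b)$\Rightarrow$(c). Let $L\ne0$ be reflexive of finite F-representation type. Let $M$ be the direct sum of the finitely many indecomposable modules which occur in the ${}^eL$. Then ${}^1M\in\add M$, and Proposition \ref{bounded} applies.

(c)$\Rightarrow$(d). We have $\rank Q_e\ge(q^2-c)\kappa_e$, so one of the indecomposable summands of $M$ is an F-contributor.

(d)$\Rightarrow$(e). Take for $P$ the direct sum of the finitely many modules in Proposition \ref{ideal}.

(e)$\Rightarrow$(a). This is Proposition \ref{frame}.
\end{proof}

Condition (e) clearly holds when $R$ has finite Cohen--Macaulay type. By \cite{AV}, Proposition \ref{frame} therefore gives a uniform construction of regular covers of the rational double points. We can also describe all F-contributors. For linear actions of finite groups, the following formula is due to Hashimoto and Symonds \cite{HSy}.

\begin{Corollary}
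If $S$ is a regular cover of $R$, then for every indecomposable reflexive module $X$,
\[
\lim_{e\to\infty}\frac{\#(X,{}^eR)}{q^2\kappa_e}=\frac{\#(X,S)}{\rank S}.
\]
\end{Corollary}
\begin{proof}
Put $r=\rank S$. There are maps $R^r\to S$ and $S\to R^r$ whose two composites are multiplication by a nonzero $x\in\m$. Since ${}^eS\cong S^{q^2\kappa_e}$, two applications of Lemma \ref{compare} give $r\,\#(X,{}^eR)=q^2\kappa_e\,\#(X,S)+O(q\kappa_e)$.
\end{proof}

\section{The role of the residue field}\label{sec:residue}
Suppose that $k$ is perfect and $S$ is a regular cover of $R$. By Proposition \ref{bounded}, we have
\begin{equation}\label{decomp}
{}^eR\cong Q_e\oplus N_e,\qquad Q_e\in\add S,\qquad\rank N_e\le c,
\end{equation}
where $N_e$ has no nonzero summand in $\add S$. Whether $R$ has finite F-representation type thus depends only on the modules $N_e$.

\begin{Theorem}\label{converse}
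Let $(R,\m,k)$ be a two-dimensional complete normal local domain. Assume that $k$ is algebraic over $\F_p$, or that $k$ is perfect and $R$ is F-pure. Then $R$ has finite F-representation type if and only if $R$ has a regular cover.
\end{Theorem}
\begin{proof}
One implication is part of Theorem \ref{main}. Let $S$ be a regular cover, and consider \eqref{decomp}.

If $R$ is F-pure, then ${}^eR$ is a summand of ${}^{e+1}R$, so $N_e$ is a summand of $N_{e+1}$. As the ranks are bounded, the $N_e$ are all isomorphic for large $e$, and we are done.

Assume that $k$ is algebraic over $\F_p$. Since $k$ is perfect and $R$ is an equidimensional isolated singularity, Artin's algebraization theorem \cite[Theorem 3.8]{Ar1} allows us to write $R=k[[X_1,\dots,X_m]]/(f_1,\dots,f_s)$ with polynomials $f_i$. Their coefficients lie in a finite field $k_0$. Put $R_0=k_0[[X_1,\dots,X_m]]/(f_1,\dots,f_s)$. The map $R_0\to R$ is faithfully flat, so $R_0$ is a two-dimensional complete normal local domain. Both residue fields are perfect, so ${}^eR_0\otimes_{R_0}R\cong{}^eR$. It suffices to show that $R_0$ has finite F-representation type.

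Let $X$ be an indecomposable summand of ${}^eR_0$, and write $X_R=X\otimes_{R_0}R$. Either $X_R$ has an indecomposable summand in common with $S$, or $X_R$ is a summand of $N_e$. We show that each case allows only finitely many $X$.

Let $X'\not\cong X$ be another indecomposable $R_0$-module, and let $J$ be the radical of $\End_{R_0}(X)$. All composites $X\to X'\to X$ lie in $J$. By flatness, all composites $X_R\to X'_R\to X_R$ lie in the ideal $J\otimes R$ of $\End_R(X_R)$. A power of this ideal lies in $\m\End_R(X_R)$, so it contains no nonzero idempotent. Hence $X_R$ and $X'_R$ have no common nonzero summand. Each indecomposable summand of $S$ thus occurs in $X_R$ for at most one $X$, which settles the first case.

In the second case, $X$ is reflexive of rank at most $c$. We use Yoshino's form of Maranda's theorem \cite[Chapter 6]{Yo}, \cite[Chapter 15]{LW}: a complete Cohen--Macaulay isolated singularity with a perfect coefficient field has a parameter ideal $\mathfrak q$ such that every maximal Cohen--Macaulay module $X$ is determined up to isomorphism by $X/\mathfrak qX$. Here $X/\mathfrak qX$ is a module of length at most $c\,\ell(R_0/\mathfrak q)$ over the finite ring $R_0/\mathfrak q$. There are only finitely many such modules.
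\end{proof}

\begin{Corollary}
Let $R\subset R'$ be a module-finite extension of two-dimensional complete normal local domains whose residue fields are algebraic over $\F_p$.
\begin{enumerate}
\item If $R'$ has finite F-representation type, then so does $R$. In particular, $k[[u,v]]^\Gamma$ has finite F-representation type for every finite group $\Gamma$ of $k$-automorphisms of $k[[u,v]]$, where $k$ is algebraic over $\F_p$.
\item If the extension is purely inseparable and $R$ has finite F-representation type, then so does $R'$.
\end{enumerate}
\end{Corollary}
\begin{proof}
A regular cover of $R'$ is a regular cover of $R$. If $R'\subset R^{1/q}$ and $S$ is a regular cover of $R$, then $S^{1/q}$ is a regular cover of $R'$.
\end{proof}

We next show that Theorem \ref{converse} needs its hypothesis. As in \cite[Example 3.3]{Sh} and \cite[Theorem 1.1]{HSi}, the obstruction is a transcendental parameter which is moved by Frobenius.

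\begin{Example}\label{counter}
Let $k$ be a perfect field containing an element $t$ transcendental over $\F_p$. Put $\Gamma=\F_p+\F_pt\cong(\Z/p)^2$ and $m=p^2-1$. Let $\gamma\in\Gamma$ act on $S=k[[u,v]]$ by
\[
\sigma_\gamma(u)=u(1+\gamma u^m)^{-1/m},\qquad\sigma_\gamma(v)=v(1+\gamma v)^{-1}.
\]
With $z=u^m$, we have $\sigma_\gamma(z^{-1})=z^{-1}+\gamma$ and $\sigma_\gamma(v^{-1})=v^{-1}+\gamma$, from which one sees that this is an action. The ring $R=S^\Gamma$ has the regular cover $S$. We claim that $R$ does not have finite F-representation type.

For $s\in k$, let $V_s$ be the two-dimensional $k\Gamma$-module on which $i+jt\in\Gamma$ acts by
\[
\begin{pmatrix}1&i+js\\0&1\end{pmatrix}.
\]
The $V_s$ are indecomposable and pairwise non-isomorphic, and ${}^eV_s\cong V_{s^{1/q}}$. The sequence $0\to k\to V_s\to k\to0$ shows that $H^1(\Gamma,V_s)\ne0$, since $\dim_kH^1(\Gamma,k)=2$.

The $k\Gamma$-module $k[[u]]=\bigoplus_{j=0}^{m-1}u^jk[[z]]$ is a summand of $S$, and each $u^jk[[z]]$ is $\Gamma$-stable. The invariant $\prod_\gamma\sigma_\gamma(u)$ is $uz$ times a unit of $k[[z]]$. Dividing by it gives an isomorphism of $k\Gamma$-modules
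\[
uk[[z]]\cong z^{-1}k[[z]]=(kz^{-1}+k)\oplus zk[[z]] .
\]
Hence $V_t$ is a summand of $S$, and $V_{t^{1/q}}$ is a summand of ${}^eS$.

For $\gamma\ne0$, the elements $\sigma_\gamma(u)-u$ and $\sigma_\gamma(v)-v$ form a system of parameters. So $\Spec S\to\Spec R$ is an \'etale $\Gamma$-cover over $U$. For a reflexive $R$-module $X$, let $X_S$ be the reflexive hull of $X\otimes_RS$, with its $\Gamma$-action. \'Etaleness over $U$ gives $({}^eR)_S\cong{}^eS$. It also shows that the finitely generated $R$-module $H^1(\Gamma,X_S)$ is supported at $\m$, so it is finite-dimensional over $k$.

Suppose that $R$ had finite F-representation type. The $V_s$ have local endomorphism rings, so a single $X_S$ would have $V_{t^{1/q}}$ as a $k\Gamma$-summand for infinitely many $q$. Since these modules are pairwise non-isomorphic, the direct sum of any finite number of them would be a summand of $X_S$. This contradicts $\dim_kH^1(\Gamma,X_S)<\infty$.
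\end{Example}

\section{Brenner's question and the higher dimensional case}
For a positive integer $a$, let $a'$ be its largest divisor prime to $p$. When $h=0$ and $p\nmid abc$, the following theorem is covered by \cite{HO}. Our proof is a local form of the Mason--Stothers argument.

\begin{Theorem}
Let $k$ be algebraically closed, let $a,b,c\ge2$, and suppose that
\[
R=k[[x,y,z]]/(x^a+y^b+z^c+h)
\]
is normal, where $i/a+j/b+l/c>1$ for every monomial $x^iy^jz^l$ of $h$. If $R$ has finite F-representation type, then
\[
\frac1{a'}+\frac1{b'}+\frac1{c'}>1 .
\]
If $h=0$, the converse holds.
\end{Theorem}
\begin{proof}
By Theorem \ref{main}, $R$ has a regular cover $S=k[[u,v]]$. The ideal $I=(x^a,y^b,z^c)S$ is primary to the maximal ideal. Successively blow up closed points at which $I$ is not invertible, until $I$ becomes invertible on a regular surface $X$. The last exceptional curve $D\cong\PP^1$ meets the other exceptional curves in at most two points, which we call special. The line bundle $I\cO_X$ has positive degree on $D$. So the morphism $f=(x^a:y^b:z^c)\colon X\to\PP^2$ is not constant on $D$.

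Along $D$, the order of $h$ is larger than the order of $I$, by the assumption on its monomials. Hence $f$ maps $D$ onto the line $L$ on which the three coordinates have sum zero. Let $P_1,P_2,P_3\in L$ be the points where the respective coordinates vanish. Near a non-special point of $D$, the pullback of the first coordinate line is $a$ times the strict transform of the divisor of $x$. So the multiplicities of $f|_D$ at the non-special points over $P_1$ are divisible by $a$. The same holds for $P_2,P_3$ with $b,c$.

Write $f|_D$ as a power of Frobenius followed by a separable map $g\colon\PP^1\to L$ of degree $d$. The ramification indices of $g$ at the non-special points over $P_1,P_2,P_3$ are divisible by $a',b',c'$, respectively. Let $\nu$ be the number of points over $\{P_1,P_2,P_3\}$, and let $s\le2$ be the number of special ones among them. The Riemann--Hurwitz formula gives $2d-2\ge3d-\nu$. Thus
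\[
d+2-s\le\nu-s\le d\Bigl(\frac1{a'}+\frac1{b'}+\frac1{c'}\Bigr),
\]
and the last inequality is strict if $s>0$. This proves the first assertion.

Now let $h=0$, and assume the inequality. The ring $R'=k[[x^{a/a'},y^{b/b'},z^{c/c'}]]\subset R$ is the Brieskorn singularity with exponents $a',b',c'$. It is regular or a rational double point, so it has finite Cohen--Macaulay type \cite{AV}. Since $R\subset(R')^{1/q}$ for some $q$, the ring $R$ has finite F-representation type by \cite[Observation 4.2]{Sh}.
\end{proof}

Finite F-representation type passes to localizations and completions, and the completion of an F-finite normal local ring is again F-finite and normal. As Theorem \ref{main} allows imperfect residue fields, it has the following consequence in every dimension.

\begin{Corollary}
Let $B$ be an F-finite Noetherian normal domain of finite F-representation type. Then the completion of $B_\p$ has a regular cover for every prime $\p$ of height two.
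\end{Corollary}

The bound on the height is sharp. The toric ring $k[[x,y,z,w]]/(xy-zw)$ over a perfect field has finite F-representation type \cite{SV}. It has no regular cover, because the degree of such a cover would annihilate its divisor class group $\Z$.

\end{document}
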